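\documentclass[12pt,oneside]{amsart}
\usepackage[hmargin=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{introtheorem}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Si}{\Sigma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}

\title[The $\Si^2$ locus of maps of projective spaces]{The $\Si^2$ locus of maps of projective spaces: Euler characteristics from a single monomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth map $f$, let $\Si^2(f)$ be the set of points where the kernel of $df$ is two-dimensional. Feh\'er and Matszangosz found a family of pairs $(n,l)$ for which this locus has odd Euler characteristic for every generic $f:\RP^n\to\R^{n+l}$. We give a short proof of their theorem using ordinary Stiefel-Whitney classes. Each Stiefel-Whitney number of the standard resolution of the locus is a coefficient in a product of two polynomials. Modulo 2, divisibility of the exponents leaves only one contribution to this coefficient, and all the numbers turn out to be 1. This also shows that the resolution is cobordant to a real projective space.
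\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Which singularities must a smooth map $f:\RP^n\to\R^{n+l}$ have, and what can be said about the sets where they occur? The basic sets to consider are
\[
\Si^i(f)=\{y:\dim\ker df_y=i\}.
\]
If $\Si^2(f)$ is nonempty for all generic $f$, then there is no Morin map in these dimensions. The usual test for this is the Thom polynomial, but a locus can be unavoidable even when it is homologous to zero. Feh\'er and Matszangosz \cite[Theorem 6.6]{FM} detected such loci by their Euler characteristic.

\begin{introtheorem}[Feh\'er-Matszangosz]
Let $n$ be a positive odd multiple of $2^p$, where $p\geq1$, and suppose that no two adjacent binary digits of $n$ are both $1$. Put $l=n/2-2^{p-1}-1$ and let $f:\RP^n\to\R^{n+l}$ be generic. Then $\Si^2(f)$ is a nonempty smooth manifold of dimension $2^p-2$, and its Euler characteristic is odd. If $p\geq2$, it is not orientable.
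\end{introtheorem}

The proof in \cite{FM}, the only earlier one we know, is an application of a general theory of Segre-Stiefel-Whitney classes of singularities. It uses Sullivan's classes of singular spaces, their comparison with Chern-Schwartz-MacPherson classes, and a transversal pullback theorem whose proof is deferred to another paper \cite[Theorem 2.6]{FM}. The formula of Parusi\'nski and Pragacz \cite{PP} then expresses the Euler characteristic through Schur determinants and binomial determinants. Both families are evaluated, and the case $n=2^p$ is treated separately by duality.

We prove the theorem without these tools, and for all $n$ at once. There are two steps. First we replace the loci by their standard resolutions, which are closed manifolds. Then we write a Stiefel-Whitney number of a resolution as the coefficient of $(x_0\cdots x_r)^n$ in a product $P\cdot E$. All exponents in $E$ are divisible by $2^p$, while $P$ has degree at most $2^p$ and is divisible by $x_1$. So the only monomial of $P$ that can contribute is $x_1^{2^p}$. This last observation is the new ingredient.

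The other ingredients are classical, and we include their proofs. The resolutions are those of Porteous \cite{Porteous}. Characteristic numbers of complex degeneracy loci were computed by Harris and Tu \cite{HT} and by Pragacz \cite{Pragacz}, and inclusion-exclusion over the resolutions underlies \cite{PP}; see also \cite[Appendix A]{FR}. Our coefficient formula is a mod 2 instance of the Gysin formulas for flag bundles; see Damon \cite{Damon} and Darondeau-Pragacz \cite{DP}. The hypothesis on $n$ is used through the same shift of binary digits as in \cite[Corollary 5.16]{FM}, where calculations of Terpai \cite{Terpai} on fold maps are revisited.

\subsection{Structure of the paper and conventions}

In Section \ref{sec:res} we compare the loci with their resolutions. In Section \ref{sec:numbers} we derive the coefficient formula. In Section \ref{sec:euler} we evaluate it, prove Theorem \ref{thm:main} and identify the cobordism class of the resolution.

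Homology, cohomology and polynomials have coefficients in $\F_2$, and Euler characteristics are computed from homology with these coefficients. For $n=2^p\geq8$ the manifold $\Si^2(f)$ need not be compact. Our proof covers this case, including the finiteness of the Betti numbers.

We use the standard properties of Stiefel-Whitney classes \cite{MS}. In particular, the zero set of a transversal section of a vector bundle is Poincar\'e dual to the top Stiefel-Whitney class of the bundle, and $\chi(Y)\equiv\int_Yw_d(Y)\pmod 2$ for a closed $d$-manifold $Y$.

\section{Resolutions of the $\Si^r$ loci}\label{sec:res}

In this section $M$ is a closed $n$-manifold, $l\geq-1$, $m=n+l$ and $2\leq r\leq n$. A smooth map $f:M\to\R^m$ is \emph{generic} if the section $df$ of $\Hom(TM,\R^m)$ is transversal to the strata of linear maps of fixed rank. Such maps form a residual set by Thom's transversality theorem. The normal space of the rank stratum at a linear map $A$ is $\Hom(\ker A,\R^m/\im A)$, so for generic $f$ the locus $\Si^r(f)$ is a submanifold of dimension
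\[
d_r=n-r(r+l),
\]
possibly empty; see \cite[Chapters II and VI]{GG}. From now on $f$ is generic.

\subsection{Subspaces of the kernel}

Let $G_r=\Gr_r(TM)$ be the Grassmann bundle, let $S$ be its tautological bundle of rank $r$, and set
\[
Y_r=\{(y,K)\in G_r:K\subseteq\ker df_y\}.
\]

\begin{proposition}\label{prop:smooth}
The section $(y,K)\mapsto df_y|_K$ of $\Hom(S,\R^m)$ is transversal to the zero section. Hence $Y_r$ is a closed manifold of dimension $d_r$, it is dual to $w_r(S)^m$, and $w(Y_r)$ is the restriction of $w(G_r)/w(S)^m$.
\end{proposition}

\begin{proof}
Let $(y,K)\in Y_r$. In a chart around $y$, write $df_z$ as a matrix $A(z)$, and put $I=\im A(y)$. The subspaces near $K$ are the graphs of the maps $\varphi\in\Hom(K,K^\perp)$. In these coordinates the derivative of the section at $(y,K)$ is
\[
(v,\varphi)\mapsto(\partial_vA)|_K+A(y)\varphi.
\]
The second summand takes every value in $\Hom(K,I)$. By genericity, $v\mapsto\partial_vA$ induces a surjection onto $\Hom(\ker A(y),\R^m/I)$, and therefore onto $\Hom(K,\R^m/I)$. So the derivative is surjective. The zero set has dimension $n+r(n-r)-rm=d_r$, and its normal bundle is the restriction of $\Hom(S,\R^m)\cong S^{\oplus m}$.
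\end{proof}

\subsection{From the resolutions to the locus}

If $d_3<0$, then $Y_2$ is simply $\Si^2(f)$. In general we have the following.

\begin{proposition}\label{prop:descent}
The manifolds $\Si^r(f)$ have finite-dimensional homology. Moreover:
\begin{enumerate}
\item If $\chi(Y_r)$ is even for all $r\geq3$, then $\chi(\Si^2(f))\equiv\chi(Y_2)\pmod2$.
\item If $Y_2$ is not orientable, then neither is $\Si^2(f)$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $i\geq r$, the part of $Y_r$ lying over $\Si^i(f)$ is the submanifold
\[
Y_{r,i}=\Gr_r\big(\ker df|_{\Si^i(f)}\big).
\]
The sets $\bigcup_{i\geq j}Y_{r,i}$ form a closed filtration of $Y_r$, and the open part $Y_{r,r}$ is diffeomorphic to $\Si^r(f)$.

Let $b(X)$ be the total dimension of the compactly supported sheaf cohomology of a locally compact Hausdorff space $X$. For a manifold this is the sum of the Betti numbers, by Poincar\'e duality. If $Z\subseteq X$ is closed and two of $b(X)$, $b(Z)$, $b(X\setminus Z)$ are finite, then the long exact sequence shows that so is the third, and that $b(X)\equiv b(Z)+b(X\setminus Z)\pmod2$.

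The cohomology ring of the fiber $\Gr_r(\R^i)$ has dimension $\binom ir$ and is generated by the classes $w_j(S)$. So $b(Y_{r,i})=\binom ir\,b(\Si^i(f))$ by the Leray-Hirsch theorem. Since $b(Y_r)$ is finite, the filtration and downward induction on $r$ show that $b(\Si^r(f))$ is finite and that
\[
\chi(Y_r)\equiv\chi(\Si^r(f))+\sum_{i>r}\binom ir\chi(\Si^i(f))\pmod2.
\]
Under the hypothesis of (1), these congruences for $r=n,n-1,\ldots,3$ show that $\chi(\Si^r(f))$ is even for $r\geq3$. The congruence for $r=2$ then gives (1).

For $i\geq3$ the codimension of $Y_{2,i}$ in $Y_2$ is
\[
d_2-d_i-2(i-2)=(i-2)(i+l)\geq2.
\]
An orientation-reversing loop in $Y_2$ can be perturbed to miss these finitely many submanifolds. It then lies in $Y_{2,2}\cong\Si^2(f)$, which proves (2).
\end{proof}

\section{Stiefel-Whitney numbers of the resolutions}\label{sec:numbers}

Now let $M=\RP^n$, and put $N=n+l+1$. In this section we express the Stiefel-Whitney numbers of $Y_r$ as coefficients of polynomials.

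\subsection{Orthogonal lines}

Let $F_r\subset(\RP^n)^{r+1}$ be the manifold of tuples $(L_0,\ldots,L_r)$ of pairwise orthogonal lines in $\R^{n+1}$. We also write $L_i$ for the tautological line bundles, and set $x_i=w_1(L_i)$. Let $U=L_1\oplus\cdots\oplus L_r$ and $Q=(L_0\oplus U)^\perp$. Since $T_{L_0}\RP^n=\Hom(L_0,L_0^\perp)$, there is a fiber bundle
\[
\pi:F_r\to G_r,\qquad (L_0,\ldots,L_r)\mapsto\big(L_0,\Hom(L_0,U)\big).
\]
Identifying real bundles with their duals, we have
\[
\pi^*S\cong L_0\otimes U,\qquad \pi^*TG_r\cong(L_0\otimes L_0^\perp)\oplus(U\otimes Q).
\]
The Whitney formula gives $\pi^*w(S)=\prod_{i=1}^r(1+x_0+x_i)$, as well as
\[
w(L_0\otimes L_0^\perp)=(1+x_0)^{n+1},\qquad
w(L_i\otimes Q)=\frac{(1+x_i)^{n+1}}{\prod_{0\leq j\leq r,\ j\neq i}(1+x_i+x_j)}.
\]
Thus the class $w(G_r)/w(S)^m$, which restricts to $w(Y_r)$, pulls back to the value of the power series
\begin{equation}\label{eq:W}
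W_r(x_0,\ldots,x_r)=\frac{\prod_{i=0}^r(1+x_i)^{n+1}}
{\prod_{i=1}^r(1+x_0+x_i)^N\prod_{1\leq i<j\leq r}(1+x_i+x_j)^2}.
\end{equation}

\subsection{A coefficient formula}

Set
\[
D_r=\prod_{1\leq i<j\leq r}x_i(x_i+x_j),\qquad E_r=\prod_{i=1}^r(x_0+x_i)^N.
\]

\begin{proposition}\label{prop:coefficient}
Let $u\in H^{d_r}(G_r)$, and suppose that $\pi^*u=g(x_0,\ldots,x_r)$ for a homogeneous polynomial $g$ of degree $d_r$. Then $\int_{Y_r}u$ is the coefficient of $(x_0\cdots x_r)^n$ in $gD_rE_r$.
\end{proposition}

\begin{proof}
A point in a fiber of $\pi$ is obtained by choosing $L_1,\ldots,L_r$ successively in a fixed $r$-dimensional space $U$. This makes the fiber a tower of projective bundles. At step $i$ the line $L_i$ ranges over an $\RP^{r-i}$, whose top class is $x_i^{r-i}$. Hence $\delta=x_1^{r-1}x_2^{r-2}\cdots x_{r-1}$ has integral 1 over the fibers of $\pi$, and by Proposition \ref{prop:smooth}
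\[
\int_{Y_r}u=\int_{G_r}u\,w_r(S)^m=\int_{F_r}g\,\delta\prod_{i=1}^r(x_0+x_i)^m.
\]
The scalar product defines a section of $\bigoplus_{0\leq i<j\leq r}(L_i\otimes L_j)^*$ over $(\RP^n)^{r+1}$ with zero set $F_r$. It is transversal: rotating $L_j$ towards $L_i$ changes the $(i,j)$ component to first order and leaves the others zero. So $F_r$ is dual to $\prod_{0\leq i<j\leq r}(x_i+x_j)$. Multiplying the last integrand by this class gives $gD_rE_r$, and integration over $(\RP^n)^{r+1}$ extracts the coefficient of $(x_0\cdots x_r)^n$.
\end{proof}

The proposition applies to every Stiefel-Whitney number of $Y_r$: we take for $g$ the corresponding product of homogeneous components of $W_r$.

\section{The Euler characteristic of the $\Si^2$ locus}\label{sec:euler}

\begin{theorem}[Feh\'er-Matszangosz]\label{thm:main}
Let $n$ be a positive odd multiple of $2^p$, where $p\geq1$, and suppose that no two adjacent binary digits of $n$ are both $1$. Put $l=n/2-2^{p-1}-1$ and let $f:\RP^n\to\R^{n+l}$ be generic. Then $\Si^2(f)$ is a nonempty smooth manifold of dimension $2^p-2$, and its Euler characteristic is odd. If $p\geq2$, it is not orientable.
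\end{theorem}

The argument is already visible for maps $\RP^{20}\to\R^{27}$, an example which \cite{FM} attributes to Brandyn Lee.

\begin{example}
For $n=20$ and $l=7$ we have $d_3<0$, so $\Si^2(f)\cong Y_2$ is a closed surface. Let $g$ be the quadratic part of $W_2$. Then $\chi(Y_2)$ is congruent to the coefficient of $(x_0x_1x_2)^{20}$ in
\[
g\,x_1(x_1+x_2)\cdot(x_0^4+x_1^4)^7(x_0^4+x_2^4)^7.
\]
A monomial of the quartic $g\,x_1(x_1+x_2)$ can contribute only if its exponents are multiples of 4, so it must be $x_1^4$. Its coefficient is that of $t^2$ in $W_2(0,t,0)=(1+t)^{-9}$, which is 1. Hence $\chi(Y_2)\equiv\binom74\binom75\equiv1\pmod2$.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $q=2^p$ and $a=l+1=(n-q)/2\geq0$. Then $n=q+2a$ and $N=n+a$, and $\Si^2(f)$ is a smooth manifold of dimension $d=d_2=q-2$.

\smallskip\noindent
\textbf{The binary digits.} The binary expansion of $n$ has the form $2^p+\sum_j2^{e_j}$ with all $e_j\geq p+2$, and then $a=\sum_j2^{e_j-1}$. In particular $q$ divides $a$ and $N$. By hypothesis none of the powers $2^{e_j-1}$ occurs in $n$, so the addition $N=n+a$ has no carries. By Lucas's theorem, $\binom Nk$ is odd if every power of 2 in the expansion of $k$ also occurs in that of $N$. Therefore
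\begin{equation}\label{eq:lucas}
\binom N{n-q}\equiv\binom Nn\equiv1\pmod2.
\end{equation}

\smallskip\noindent
\textbf{The contributing monomial.} We claim that for $u$ and $g$ as in Proposition \ref{prop:coefficient},
\begin{equation}\label{eq:evaluation}
\int_{Y_r}u=
\begin{cases}
g(0,1,0)&\text{if }r=2,\\
0&\text{if }r\geq3.
\end{cases}
\end{equation}
All exponents in $E_r=\prod_{i=1}^r(x_0^q+x_i^q)^{N/q}$ are divisible by $q$, and so is $n$. Hence a monomial of $gD_r$ can contribute to the coefficient of $(x_0\cdots x_r)^n$ only if all its exponents are divisible by $q$. On the other hand,
\[
\deg(gD_r)=d_r+r(r-1)=q-(r-2)a\leq q.
\]
If $r\geq3$, then $x_1x_2$ divides $D_r$, so a contributing monomial would have degree at least $2q$. There is none.

If $r=2$, then $D_2=x_1(x_1+x_2)$, so only $x_1^q$ can contribute. Its coefficient in $gD_2$ is $g(0,1,0)$. The complementary monomial $x_0^nx_1^{n-q}x_2^n$ has coefficient $\binom N{n-q}\binom Nn$ in $E_2$, which is 1 by \eqref{eq:lucas}. This proves \eqref{eq:evaluation}.

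\smallskip\noindent
\textbf{The Stiefel-Whitney numbers.} By \eqref{eq:evaluation}, $\chi(Y_r)$ is even for $r\geq3$. Since $q$ divides $a$, formula \eqref{eq:W} gives
\[
W_2(0,t,0)=(1+t)^{-a-1}\equiv(1+t)^{-1}\equiv1+t+\cdots+t^{q-1}\pmod{t^q}.
\]
So each homogeneous component of $W_2$ of degree at most $d$ takes the value 1 at $(0,1,0)$. By \eqref{eq:evaluation}, \emph{every Stiefel-Whitney number of $Y_2$ equals $1$.}

The number $\int_{Y_2}w_d$ shows that $\chi(Y_2)$ is odd. If $p\geq2$, then $d>0$, and the number $\int_{Y_2}w_1^d$ shows that $Y_2$ is not orientable. By Proposition \ref{prop:descent} both conclusions pass to $\Si^2(f)$, which in particular is nonempty.
\end{proof}

\begin{remark}
We have $w(\RP^d)=(1+x)^{q-1}=1+x+\cdots+x^d$, so the Stiefel-Whitney numbers of $\RP^d$ are also all equal to 1. Since these numbers determine the unoriented cobordism class \cite{Thom}, the manifold $Y_2$ is cobordant to $\RP^{2^p-2}$. Unless $n=2^p\geq8$, the dimension $d_3=q-a-6$ is negative, and then $\Si^2(f)$ itself is a closed manifold cobordant to $\RP^{2^p-2}$. For $p=2$ the cobordism class was determined in \cite[Remark 6.10]{FM}.
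\end{remark}

\begin{thebibliography}{99}

\bibitem{Damon} J. Damon, \emph{The Gysin homomorphism for flag bundles}, Amer. J. Math. \textbf{95} (1973), 643--659.

\bibitem{DP} L. Darondeau and P. Pragacz, \emph{Universal Gysin formulas for flag bundles}, Internat. J. Math. \textbf{28} (2017), 1750077.

\bibitem{FM} L. M. Feh\'er and \'A. K. Matszangosz, \emph{Obstructions for Morin and fold maps: Stiefel-Whitney classes and Euler characteristics of singularity loci}, arXiv:2502.07379 (2025).

\bibitem{FR} L. M. Feh\'er and R. Rim\'anyi, \emph{Chern-Schwartz-MacPherson classes of degeneracy loci}, Geom. Topol. \textbf{22} (2018), 3575--3622; arXiv:1706.05753.

\bibitem{GG} M. Golubitsky and V. Guillemin, \emph{Stable mappings and their singularities}, Graduate Texts in Mathematics 14, Springer, 1973.

\bibitem{HT} J. Harris and L. Tu, \emph{Chern numbers of kernel and cokernel bundles}, Invent. Math. \textbf{75} (1984), 467--475.

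\bibitem{MS} J. W. Milnor and J. D. Stasheff, \emph{Characteristic classes}, Annals of Mathematics Studies 76, Princeton University Press, 1974.

\bibitem{PP} A. Parusi\'nski and P. Pragacz, \emph{Chern-Schwartz-MacPherson classes and the Euler characteristic of degeneracy loci and special divisors}, J. Amer. Math. Soc. \textbf{8} (1995), 793--817.

\bibitem{Porteous} I. R. Porteous, \emph{Simple singularities of maps}, Proceedings of Liverpool Singularities Symposium I, Lecture Notes in Math. 192, Springer, 1971, 286--307.

\bibitem{Pragacz} P. Pragacz, \emph{Enumerative geometry of degeneracy loci}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{21} (1988), 413--454.

\bibitem{Terpai} T. Terpai, \emph{Calculation of the avoiding ideal for $\Si^{1,1}$}, Banach Center Publ. \textbf{85} (2009), 307--313.

\bibitem{Thom} R. Thom, \emph{Quelques propri\'et\'es globales des vari\'et\'es diff\'erentiables}, Comment. Math. Helv. \textbf{28} (1954), 17--86.

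\end{thebibliography}

\end{document}
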